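# Non-measurable cluster points without special axioms

Claude

*Autonomous unpublished manuscript*

**Introduction** Let $\langle E_n\rangle_{n\in\mathbb N}$ be a stochastically independent sequence of Lebesgue measurable subsets of $[0,1]$. For a non-principal ultrafilter $\mathcal F$ on $\mathbb N$ write
$$\lim\nolimits_{n\to\mathcal F}E_n=\{x:\{n:x\in E_n\}\in\mathcal F\}.$$
Sierpiński [Si38] showed that this set is never measurable if every $E_n$ has measure $\frac12$. Talagrand observed that it is always negligible if $\sum_n(\mu E_n)^k<\infty$ for some $k$ (see [Ba92], Theorem 1.2). A question going back to W. Moran asks whether the divergence of all these series is enough to provide a non-negligible limit. The difficult case is $\mu E_n\to0$, on which Fremlin's subsequence theorem [Fr75] gives no information.

The answer is known to be yes under Talagrand's Axiom L, which says that fewer than $\mathfrak c$ closed negligible sets cannot cover $[0,1]$. This axiom gives a non-measurable cluster point to every countable, pointwise bounded set of measurable functions which is not stable ([Ta84], 9-3-1). Shelah and Fremlin [SF93] proved that this general statement can fail, and asked in their Problem 2H(d) whether it can fail for Moran's sequences. We show that it cannot. In ZFC,
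$$\sum_{n}(\mu E_n)^k=\infty\ \text{ for every }k\iff \mu^*\bigl(\lim\nolimits_{n\to\mathcal F}E_n\bigr)=1\ \text{ for some non-principal }\mathcal F$$
(2D). Similarly, a pointwise bounded independent sequence of functions has only measurable cluster points exactly when it is stable (2E).

Both results follow from a theorem which does not mention independence (2B). A countable set of measurable functions is unstable when, on some set of positive measure, its finite subsets separate two random $k$-tuples with a probability of failure tending to $0$, for each $k$. Suppose that $N$ functions achieve a failure probability of $\exp(-N^{c_k})$ for infinitely many $N$. If $\limsup_kkc_k=\infty$, in particular if $c_k$ is a positive constant, then there is a non-measurable cluster point, and no special axiom is needed.

In §3 we put new graphs into the forcing construction of [SF93] to find the limits of these results. Exponents of order $k^{-2}$ are not sufficient (3G). Moran's question becomes undecidable if independence is weakened to $t$-wise independence, for any $t\ge2$ (3E).

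## 1. The construction

The aim of this section is Theorem 1L, which gives a set $D$ of outer measure $1$ such that every finite subset of $D$ lies in a member of a given family. The argument from Axiom L chooses $\mathfrak c$ points one at a time, and uses the axiom to keep the induction going. We shall instead use a possibly shorter induction, whose length $\kappa$ is the first cardinal at which a certain localisation property fails. Below $\kappa$, that property allows the induction to continue. A witness to its failure at $\kappa$, coded into our choices, makes $D$ large. The finite combinatorics is in 1B–1E and the induction is in 1H–1I.

Throughout, $(X,\Sigma,\mu)$ is a probability space and $\mu_k$ is the product measure on $X^k$. A natural number $n$ is also used as the set $\{0,\dots,n-1\}$.

**1A Definitions (a)** For finite $\mathcal B\subseteq\Sigma$ and $k\in\mathbb N$ set
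$$\rho_k(\mathcal B)=\mu_k\Bigl(X^k\setminus\bigcup_{E\in\mathcal B}E^k\Bigr).$$
This is non-decreasing in $k$. Note that $\rho_0(\mathcal B)$ is $1$ if $\mathcal B$ is empty and $0$ otherwise.

**(b)** For $\mathcal E\subseteq\Sigma$ let $\gamma_k(\mathcal E)$ be the supremum of those $c>0$ such that, for infinitely many $N$, there is a $\mathcal B\in[\mathcal E]^{\le N}$ with $\rho_k(\mathcal B)\le\exp(-N^c)$. Count $\sup\emptyset$ as $0$. Call $\mathcal E$ **ample** if $\limsup_{k\to\infty}k\gamma_k(\mathcal E)=\infty$.

**(c)** The measure $\mu$ is **perfect** if whenever $h:X\to\mathbb R$ is measurable and $\mu F>0$ there is a compact $K\subseteq h[F]$ with $\mu h^{-1}[K]>0$. Radon measures are perfect, and the property passes to measurable subspaces and to products ([Fr03], §451).

**1B Lemma** Let $r,t,Q\ge1$ be integers and $0<\eta<1$. Suppose that $\mathcal B\subseteq\Sigma$, $\#(\mathcal B)\le Q^t$ and $\rho_{rt}(\mathcal B)\le\eta^{t+1}$. Then for every integer $M\ge1$ there is a $\mathcal B'\in[\mathcal B]^{\le M}$ with $\rho_r(\mathcal B')\le\eta+e^{-M/Q}$.

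**proof** For $i\le t$ let $m_i$ be the least size of a set $\mathcal Z\subseteq\mathcal B$ with $\rho_{ri}(\mathcal Z)\le\eta^{i+1}$; the set $\mathcal B$ itself qualifies. Since $m_0=1$ and $m_t\le Q^t$, there is an $i\ge1$ with $m_i\le Qm_{i-1}$. Take a $\mathcal Z$ of size $m_i$ as in the definition of $m_i$.

For $\mathbf x\in X^r$ put $\mathcal Z_{\mathbf x}=\{E\in\mathcal Z:\mathbf x\in E^r\}$. By Fubini's theorem,
$$\int\rho_{r(i-1)}(\mathcal Z_{\mathbf x})\,\mu_r(d\mathbf x)=\rho_{ri}(\mathcal Z)\le\eta^{i+1}.$$
So for $\mathbf x$ outside a set of measure at most $\eta$ we have $\rho_{r(i-1)}(\mathcal Z_{\mathbf x})\le\eta^i$, and hence $\#(\mathcal Z_{\mathbf x})\ge m_{i-1}\ge\#(\mathcal Z)/Q$.

Form $\mathcal B'$ by $M$ independent uniform choices from $\mathcal Z$. For each such $\mathbf x$, it misses $\mathcal Z_{\mathbf x}$ with probability at most $e^{-M/Q}$. The expected value of $\rho_r(\mathcal B')$ is therefore at most $\eta+e^{-M/Q}$.

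**1C Corollary** Let $\mathcal E$ be ample and let $r,h\ge1$ be integers. There are arbitrarily large integers $Q$ such that, for every integer $b$ with $Q\le b\le Q^h$, some $\mathcal B\subseteq\mathcal E$ satisfies
$$\#(\mathcal B)\le b^4,\qquad\rho_r(\mathcal B)\le2^{-b^2}.\tag{1}$$

**proof** Choose $k\ge r$ and $c\ge2r(3h+1)/k$ such that for infinitely many $N$ there is a $\mathcal B_N\in[\mathcal E]^{\le N}$ with $\rho_k(\mathcal B_N)\le\exp(-N^c)$. Set $t=\lfloor k/r\rfloor$, so that $tc\ge3h+1$. For such an $N$ put $Q=\lceil N^{1/t}\rceil$ and $\eta=\exp(-Q^{3h})$. If $N$ is large,
$$N^c\ge(Q/2)^{3h+1}\ge(t+1)Q^{3h},$$
so $\rho_{rt}(\mathcal B_N)\le\eta^{t+1}$. Lemma 1B, with $M=b^4$, gives a family with $\rho_r\le2\exp(-b^3)\le2^{-b^2}$.

**1D Definitions** Suppose that $r,b\ge1$ are integers and that $\mathcal B\subseteq\Sigma$ satisfies (1).

**(a)** Let $Y$ be the set of non-negligible atoms of the algebra generated by $\mathcal B$, so that $\#(Y)\le2^{b^4}$. Give $Y$ the probability $\nu$ with $\nu\{y\}=\mu y$. A finite sequence in $Y$ is **covered** if one member of $\mathcal B$ includes all its terms.

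**(b)** Set $\epsilon=2^{-b^2/(r+1)}$. For $j\le r$, call $\mathbf u\in Y^j$ **safe** if
$$\nu_{r-j}\{\mathbf v\in Y^{r-j}:\mathbf u^\frown\mathbf v\text{ is not covered}\}\le\epsilon^{r+1-j}.$$
The empty sequence is safe, by (1). A safe sequence has a covered extension, so is covered. If $\mathbf u$ is safe and has length less than $r$, Markov's inequality gives
$$\nu\{y:\mathbf u^\frown y\text{ is not safe}\}\le\epsilon.\tag{2}$$

**(c)** Set $L=b^{18}$. A **list** is a member of $Y^L$. A list $\langle y_i\rangle_{i<L}$ is **free over** a set $S\subseteq Y$ if $\mathbf u^\frown y_i$ is safe whenever $i<L$ and $\mathbf u$ is a safe sequence of length less than $r$ with terms in $S\cup\{y_j:j<i\}$.

**1E Lemma** For each $r\ge1$ there is a number $b^*(r)$ with the following property. If $b\ge b^*(r)$ and $\mathcal B$ satisfies (1), there are sets of lists $\Lambda_j$, for $j<2^{b^{16}}$, such that

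(i) if $S\subseteq Y$ and $\#(S)\le2^bL$, then every $\Lambda_j$ contains a list which is free over $S$;

(ii) if $C\subseteq Y$ and $\nu C\ge1/b$, then for all but at most $2^{b^5}$ values of $j$, every list in $\Lambda_j$ has a term in $C$.

**proof** Write $J=2^{b^{16}}$ and $M=2^{b^5}$. Choose $b^*(r)$ so that for $b\ge b^*(r)$
$$L\bigl((2^b+1)L\bigr)^r\epsilon\le\tfrac12,\qquad JMe^{-L/b}\le\tfrac12,\qquad(J+1)\,2^{2^{b^4}}\,2^{-M}<1.$$
Let each $\Lambda_j$ consist of $M$ random lists, all $JML$ terms being independent with distribution $\nu$.

Fix $S$ as in (i), and reveal the terms of one list in order. At each step there are at most $((2^b+1)L)^r$ sequences $\mathbf u$ to consider. By (2) and the first inequality, the list is free over $S$ with probability at least $\frac12$. Summing over $j$ and $S$, we see that (i) fails with probability at most $J2^{\#(Y)}2^{-M}$.

Fix $C$ as in (ii). One list misses $C$ with probability at most $e^{-L/b}$. The probability that at least $M$ of the $JM$ lists do so is at most $(JMe^{-L/b})^M\le2^{-M}$. Thus (ii) fails with probability at most $2^{\#(Y)}2^{-M}$.

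By the third inequality, some outcome satisfies both requirements.

**Remark** The calculation for (ii) is the usual probabilistic construction of a disperser; compare [Sp88]. We need (i) as well so that the index $j$ can be prescribed in advance.

**1F Definitions** Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. The phrase 'for most $k$' will mean 'for all $k$ in some member of $\mathcal U$'.

Let $g$ be a sequence of positive integers. A set $T$ of sequences is **$g$-localised** if there are sets $S_k$, with $\#(S_k)\le g(k)$, such that each $z\in T$ satisfies $z(k)\in S_k$ for most $k$.

If $f$ is another sequence of positive integers and $f(k)>g(k)$ for most $k$, then $\prod_kf(k)$ is not $g$-localised. Write $\mathfrak v(f,g)$ for the least cardinal of a subset of $\prod_kf(k)$ which is not $g$-localised.

Cardinals of this kind come from [Ba87] and [GS93]. Versions modulo an ideal are studied in [CGMRS24]. We need only the following fact about them.

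**1G Lemma** Let $g_s$, for $s\in\mathbb Z$, be sequences of positive integers such that, for each $s$, $g_s(k)<g_{s+1}(k)$ for most $k$. Set $\kappa=\min_{s\in\mathbb Z}\mathfrak v(g_{s+1},g_s)$. If $\#(T)<\kappa$ and $T$ is $g_{s'}$-localised, then $T$ is $g_s$-localised for every $s\le s'$.

**proof** It is enough to treat $s'=s+1$. Take non-empty sets $S_k$ witnessing that $T$ is $g_{s+1}$-localised, and surjections $\pi_k:g_{s+1}(k)\to S_k$. For $z\in T$ choose $z'\in\prod_kg_{s+1}(k)$ with $\pi_k(z'(k))=z(k)$ for most $k$. There are fewer than $\kappa$ sequences $z'$, so they are $g_s$-localised by sets $S'_k\subseteq g_{s+1}(k)$. The sets $\pi_k[S'_k]$ serve for $T$.

**1H Construction: part 1** From here to 1K, $\mathcal E\subseteq\Sigma$ is a fixed ample family.

**(a)** We choose finite subalgebras $\Sigma_k$ of $\Sigma$, numbers $\delta_k>0$ and integers $Q_k$ inductively. Start with $\Sigma_0=\{\emptyset,X\}$ and $\delta_0=1$. Given $\Sigma_k$ and $\delta_k$, apply 1C with $r=k+1$ and $h=2^{2k}$ to obtain
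$$Q_k\ge\max\bigl(b^*(k+1),\,\#(\Sigma_k),\,2/\delta_k\bigr).$$
For integers $s\ge-k$ write $b_{ks}=Q_k^{2^{k+s}}$. For $|s|\le k$ choose $\mathcal B_{ks}\subseteq\mathcal E$ satisfying (1) with $r=k+1$ and $b=b_{ks}$. Let $\Sigma_{k+1}$ be the algebra generated by $\Sigma_k$ and these $2k+1$ families, and set
$$\delta_{k+1}=\tfrac12\delta_k\min\{\mu H:H\in\Sigma_{k+1},\ \mu H>0\}.$$
Thus $\delta_k$ decreases to $0$.

**(b)** For $s\in\mathbb Z$ put $g_s(k)=2^{b_{ks}}$ if $k+s\ge0$, and $g_s(k)=1$ otherwise. Let $\kappa$ be the cardinal of 1G, and fix $s\in\mathbb Z$ such that
$$\mathfrak v(g_{s+4},g_{s+3})=\kappa.$$
From now on we consider only $k\ge|s|$. Omitting finitely many coordinates does not affect the notions of 1F.

**(c)** Write $b_k=b_{ks}$. Apply 1D and 1E with $r=k+1$, $b=b_k$ and $\mathcal B=\mathcal B_{ks}$, and call the resulting objects $Y_k$, $\nu^{(k)}$, $L_k$ and $\Lambda_{kj}$. We have
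$$g_s(k)=2^{b_k},\qquad g_{s+3}(k)=2^{b_k^8},\qquad g_{s+4}(k)=2^{b_k^{16}},\qquad g_{s+5}(k)=2^{b_k^{32}}.$$
So $\Lambda_{kj}$ is defined for $j<g_{s+4}(k)$. The total number of lists at level $k$ is at most $2^{b_k^{22}}\le g_{s+5}(k)$.

**1I Construction: part 2 (a)** Take a set $\{z_\xi:\xi<\kappa\}\subseteq\prod_kg_{s+4}(k)$ which is not $g_{s+3}$-localised. By induction on $\xi<\kappa$ we choose sequences $\lambda_\xi$ of lists with
$$\lambda_\xi(k)\in\Lambda_{k,z_\xi(k)}\quad\text{for every }k.$$

At stage $\xi$, the set $\{\lambda_\eta:\eta<\xi\}$ has cardinal less than $\kappa$, and is $g_{s+5}$-localised by 1H(c). By 1G there are sets $T_{\xi k}$, each consisting of at most $2^{b_k}$ lists of level $k$, such that
$$\text{for each }\eta<\xi,\quad\lambda_\eta(k)\in T_{\xi k}\text{ for most }k.\tag{3}$$
Let $S_{\xi k}\subseteq Y_k$ be the set of all terms of lists in $T_{\xi k}$. Then $\#(S_{\xi k})\le2^{b_k}L_k$. By 1E(i) we can choose $\lambda_\xi(k)\in\Lambda_{k,z_\xi(k)}$ free over $S_{\xi k}$.

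**(b)** The terms of a list are subsets of $X$, so we may define
$$D_\xi=\{x\in X:x\text{ belongs to a term of }\lambda_\xi(k)\text{ for most }k\},\qquad D=\bigcup_{\xi<\kappa}D_\xi.$$

**1J Lemma** Every finite subset of $D$ is included in a member of $\mathcal E$.

**proof** Let $I\subseteq D$ be finite, and for $x\in I$ choose $\xi(x)$ with $x\in D_{\xi(x)}$. By (3) and the definition of the $D_\xi$, there is a $k\ge\#(I)$ such that

(α) each $x\in I$ belongs to a term of $\lambda_{\xi(x)}(k)$, say the term in position $i(x)$;

(β) $\lambda_{\xi(x)}(k)\in T_{\xi(x'),k}$ whenever $x,x'\in I$ and $\xi(x)<\xi(x')$.

Enumerate the distinct pairs $(\xi(x),i(x))$ in lexicographic order as $\langle(\xi_a,i_a)\rangle_{a<m}$. Let $y_a$ be the term of $\lambda_{\xi_a}(k)$ in position $i_a$. If $a'<a$, then $y_{a'}$ either belongs to $S_{\xi_a,k}$ or occurs in $\lambda_{\xi_a}(k)$ before position $i_a$.

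Since $\lambda_{\xi_a}(k)$ is free over $S_{\xi_a,k}$ and $m\le k$, induction on $a$ shows that $(y_0,\dots,y_a)$ is safe for every $a<m$. So one member of $\mathcal B_{ks}$ includes all the $y_a$, and therefore includes $I$.

**1K Main Lemma** If $\mu$ is perfect, then $\mu^*D=1$.

**proof** Let $F\in\Sigma$ have positive measure. We must show that $D$ meets $F$.

**(a)** Let $\langle G_n\rangle_{n\in\mathbb N}$ run over $\{F\}\cup\bigcup_k\Sigma_k$, and put $h=\sum_n3^{-n}\chi G_n$. Take a compact $K_0\subseteq h[F]$ such that $K=h^{-1}[K_0]$ has positive measure.

The value $h(x)$ determines each $\chi G_n(x)$, and does so continuously. Hence $K\subseteq F$, and every $h[K\cap G_n]$ is closed in $K_0$. It follows that if $\langle H_k\rangle$ is a non-increasing sequence in $\bigcup_k\Sigma_k$ and every $H_k$ meets $K$, then $K\cap\bigcap_kH_k\ne\emptyset$.

**(b)** Write $\mathcal H_k=\{H\in\Sigma_k:\mu(K\cap H)\ge\delta_k\}$. For $H\in\mathcal H_k$ set
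$$C_{kH}=\{y\in Y_k:\mu(K\cap H\cap y)\ge\tfrac12\delta_k\,\mu y\}.$$
Summing over $Y_k$ gives $\delta_k\le\nu^{(k)}C_{kH}+\frac12\delta_k$, so
$$\nu^{(k)}C_{kH}\ge\tfrac12\delta_k\ge1/Q_k\ge1/b_k.$$
By the definition of $\delta_{k+1}$, we have $\mathcal H_k\subseteq\mathcal H_{k+1}$, and $H\cap y\in\mathcal H_{k+1}$ whenever $y\in C_{kH}$.

**(c)** Let $S_k$ be the set of those $j$ for which some list in $\Lambda_{kj}$ has no term in $C_{kH}$, for some $H\in\mathcal H_k$. By 1E(ii),
$$\#(S_k)\le\#(\Sigma_k)\,2^{b_k^5}\le b_k2^{b_k^5}\le g_{s+3}(k).$$
The $z_\xi$ are not $g_{s+3}$-localised and $\mathcal U$ is an ultrafilter. So there is a $\xi<\kappa$ such that
$$U=\{k:z_\xi(k)\notin S_k\}\in\mathcal U.$$
For $k\in U$, the list $\lambda_\xi(k)$ has a term in $C_{kH}$ for every $H\in\mathcal H_k$.

**(d)** Take $k_0\ge|s|$ with $\delta_{k_0}\le\mu K$. Define $H_k\in\mathcal H_k$ for $k\ge k_0$, starting from $H_{k_0}=X$. If $k\notin U$, let $H_{k+1}=H_k$. If $k\in U$, choose a term $y$ of $\lambda_\xi(k)$ belonging to $C_{kH_k}$, and let $H_{k+1}=H_k\cap y$.

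By (a) there is an $x\in K\cap\bigcap_{k\ge k_0}H_k$. It belongs to a term of $\lambda_\xi(k)$ for every $k\in U$ with $k\ge k_0$. So $x\in D_\xi\cap F$.

**1L Theorem** Let $(X,\Sigma,\mu)$ be a perfect probability space and $\mathcal E\subseteq\Sigma$ an ample family. Then there is a set $D\subseteq X$ of outer measure $1$ such that every finite subset of $D$ is included in a member of $\mathcal E$.

**proof** Take the set $D$ of 1I and apply 1J and 1K.

## 2. Cluster points and independent sequences

In this section $(X,\Sigma,\mu)$ is a complete perfect probability space, for instance $[0,1]$ with Lebesgue measure. Closures and cluster points refer to pointwise convergence.

**2A Definitions** Let $A$ be a set of real-valued functions on $X$. Take $F\in\Sigma$ with $\mu F>0$, and real numbers $\alpha<\beta$.

**(a)** A function $f$ **splits** $(\mathbf x,\mathbf y)\in F^k\times F^k$ if $f(\mathbf x(i))\le\alpha$ and $f(\mathbf y(i))\ge\beta$ for all $i<k$. The set $A$ is **stable** if, for every choice of $F,\alpha,\beta$, there is a $k\ge1$ for which the pairs split by members of $A$ form a set of outer measure less than $(\mu F)^{2k}$.

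The closure of a stable set in $\mathbb R^X$ is stable and consists of measurable functions ([Ta84], §9.1; [SF93], 2B).

**(b)** Suppose that the members of $A$ are measurable. For finite $B\subseteq A$ put
$$\sigma_k(B)=(\mu F)^{-2k}\,\mu_{2k}\{(\mathbf x,\mathbf y)\in F^k\times F^k:\text{no }f\in B\text{ splits }(\mathbf x,\mathbf y)\}.$$
A countable $A$ is unstable precisely when, for some $F,\alpha,\beta$, we have $\inf_B\sigma_k(B)=0$ for every $k$.

To measure the rate of this convergence, let $\gamma_k(A;F,\alpha,\beta)$ be the supremum of those $c>0$ such that, for infinitely many $N$, some $B\in[A]^{\le N}$ has $\sigma_k(B)\le\exp(-N^c)$. Again $\sup\emptyset=0$.

**2B Theorem** Let $A$ be a set of measurable real-valued functions on $X$, and suppose that
$$\limsup_{k\to\infty}k\,\gamma_k(A;F,\alpha,\beta)=\infty$$
for some $F,\alpha,\beta$. Then the closure of $A$ in $[-\infty,\infty]^X$ contains a function $h$ with
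$$\mu^*\{x\in F:h(x)\le\alpha\}=\mu^*\{x\in F:h(x)\ge\beta\}=\mu F.$$
In particular, $h$ is not measurable.

**proof** Give $\tilde X=F\times\{0,1\}$ the product of the normalised measure on $F$ and the uniform probability on $\{0,1\}$. This is a perfect probability space. For $f\in A$ set
$$E_f=\{(x,0)\in\tilde X:f(x)\le\alpha\}\cup\{(x,1)\in\tilde X:f(x)\ge\beta\}.$$

Consider $k$ independent random points of $\tilde X$, and condition on their second coordinates. We obtain two independent random sequences in $F$, each of length at most $k$. Extend both to length $k$ by further independent points. If $f$ splits the resulting pair, then $E_f$ contains the original $k$ points. So $\rho_k(\{E_f:f\in B\})\le\sigma_k(B)$ for every finite $B\subseteq A$, and $\{E_f:f\in A\}$ is ample.

Let $D\subseteq\tilde X$ be given by 1L. Both sections $D^i=\{x:(x,i)\in D\}$ have outer measure $\mu F$. Any finitely many of the closed conditions
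$$h(x)\le\alpha\quad(x\in D^0),\qquad h(x)\ge\beta\quad(x\in D^1)$$
are satisfied by a member of $A$. By compactness, all of them are satisfied by a member of the closure of $A$.

**2C Lemma** Suppose that $q_n\in[0,1]$ and $\sum_nq_n^j=\infty$ for every $j\ge1$. If $k\ge1$ and $0<c<1$, there are infinitely many $N$ for which some $I\in[\mathbb N]^N$ satisfies
$$\prod_{n\in I}(1-q_n^k)\le\exp(-N^c).$$

**proof** Set $\epsilon=(1-c)/k$. It suffices to find infinitely many $N$ for which at least $N$ of the $q_n$ are $\ge N^{-\epsilon}$. If there were only finitely many such $N$, then $q_n\to0$ and the $N$th largest term would be less than $N^{-\epsilon}$ for all large $N$. This would make $\sum_nq_n^j$ finite for $j>1/\epsilon$.

**2D Theorem** For a stochastically independent sequence $\langle E_n\rangle_{n\in\mathbb N}$ in $\Sigma$, the following are equivalent:

(i) $\sum_n(\mu E_n)^k=\infty$ for every $k\ge1$;

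(ii) $\lim_{n\to\mathcal F}E_n$ has outer measure $1$ for some non-principal ultrafilter $\mathcal F$;

(iii) $\lim_{n\to\mathcal F}E_n$ is non-negligible for some non-principal ultrafilter $\mathcal F$.

Thus Problem 2H(d) of [SF93] has a negative answer.

**proof (i)⇒(ii)** If $\{n:\mu E_n=1\}$ is infinite, any non-principal ultrafilter containing this set will do. Otherwise we may discard finitely many terms and suppose that every $\mu E_n$ is less than $1$.

For fixed $k$ the sets $E_n^k\subseteq X^k$ are independent, so for finite $I$
$$\rho_k(\{E_n:n\in I\})=\prod_{n\in I}\bigl(1-(\mu E_n)^k\bigr).$$
By 2C, $\gamma_k(\{E_n:n\in\mathbb N\})\ge1$ for every $k\ge1$, and this family is ample.

Take $D$ from 1L. The sets $\{n:x\in E_n\}$, for $x\in D$, have the finite intersection property, so all belong to one ultrafilter $\mathcal F$. Then $D\subseteq\lim_{n\to\mathcal F}E_n$. No $E_n$ includes $D$, so $\mathcal F$ is non-principal.

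**(ii)⇒(iii)** is trivial.

**(iii)⇒(i)** This is Talagrand's observation. If $G=\lim_{n\to\mathcal F}E_n$, then $G^k\subseteq\limsup_nE_n^k$. When $\sum_n(\mu E_n)^k<\infty$ the latter set is negligible, so $(\mu^*G)^k=\mu_k^*(G^k)=0$.

**2E Theorem** For a pointwise bounded, stochastically independent sequence $\langle f_n\rangle_{n\in\mathbb N}$ of measurable real-valued functions on $X$, the following are equivalent:

(i) $\{f_n:n\in\mathbb N\}$ is stable;

(ii) every cluster point of the sequence is measurable;

(iii) whenever $\alpha<\beta$ there is a $k\ge1$ such that
$$\sum_n\bigl(\mu\{f_n\le\alpha\}\cdot\mu\{f_n\ge\beta\}\bigr)^k<\infty.$$

**proof (i)⇒(ii)** See 2A(a).

**(ii)⇒(iii)** Suppose that (iii) fails for $\alpha,\beta$, and put $q_n=\mu\{f_n\le\alpha\}\cdot\mu\{f_n\ge\beta\}$. In $X^k\times X^k$ the events '$f_n$ splits $(\mathbf x,\mathbf y)$' are independent, with probabilities $q_n^k$. By 2C, $\gamma_k(\{f_n:n\in\mathbb N\};X,\alpha,\beta)\ge1$ for every $k\ge1$. The function given by 2B is real-valued, by pointwise boundedness. Being non-measurable, it is not one of the $f_n$, so it is a cluster point.

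**(iii)⇒(i)** Given $F,\alpha,\beta$, set
$$q'_n=\mu(F\cap\{f_n\le\alpha\})\,\mu(F\cap\{f_n\ge\beta\})/(\mu F)^2\le\tfrac14.$$
The sum $\sum_n(q'_n)^k$ is finite for some $k$, so tends to $0$ as $k\to\infty$. It is an upper bound for the proportion of $F^k\times F^k$ which is split by some $f_n$.

**2F Corollary (a)** Let $0<p_n\le\frac12$, and give $\mathcal P\mathbb N$ the completed product measure in which $n$ is selected with probability $p_n$. There is a non-measurable ultrafilter on $\mathbb N$ if and only if $\sum_np_n^k=\infty$ for every $k$.

**(b)** Let $\langle f_n\rangle_{n\in\mathbb N}$ be a uniformly bounded independent sequence of measurable functions on $X$, all of whose cluster points are measurable. Then its closed absolutely convex hull $Z$ consists of measurable functions, and on $Z$ the topology of convergence in measure is coarser than the pointwise topology. The map $\phi:x\mapsto\langle f_n(x)\rangle_{n\in\mathbb N}$ is Pettis integrable in $\ell^\infty$.

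**proof (a)** Apply 2E to the coordinate functions. Their cluster points are the characteristic functions of the non-principal ultrafilters.

**(b)** The implication (iii)⇒(i) of 2E did not use independence, so it applies to the sequence $f_0,-f_0,f_1,-f_1,\dots$. The convex hull of a uniformly bounded stable set is stable ([Ta84], 11-2-1), so $Z$ is stable. On a stable set, pointwise convergence of nets implies convergence in measure ([Ta84], 9-5-2). Finally $Z=\{g\phi:g\in(\ell^\infty)^*,\ \|g\|\le1\}$, and stability of this set implies that the bounded function $\phi$ is Pettis integrable ([SF93], 2C(c)).

## 3. How far the hypotheses can be weakened

We now give two consistency results, on which §§1–2 do not depend. They use the partially ordered set of [SF93] unchanged, but with other graphs in place of the random graphs of that paper. Accordingly 3C relies on the proofs of 1R and 1S there, and we specify the steps at which the graphs enter.

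We shall also use Hoeffding's inequality [Ho63]: the average of $n$ independent $[0,1]$-valued variables exceeds its mean by $a>0$ or more with probability at most $\exp(-2na^2)$.

**3A Definitions** A **graph** is a pair $(n,W)$ where $W\subseteq n\times n$ is symmetric; loops are allowed. A **coclique** is a set $I\subseteq n$ with $(I\times I)\cap W=\emptyset$. For $0<\delta<1$, call the graph a **$\delta$-expander** if $(I\times J)\cap W\neq\emptyset$ whenever $I,J\subseteq n$, $\#(I)\ge n^\delta$ and $\#(J)\ge\delta n$.

**3B Lemma** Let $(n,W)$ be a $\delta$-expander, with $n\ge3$. Put $l_0=\lceil n^\delta\rceil$ and $l=\lceil2l_0\ln n\rceil$. If $J\subseteq n$ and $\#(J)\ge2\delta n$, there is a $J'\in[J]^{\le l}$ such that fewer than $l_0$ vertices have no neighbour in $J'$.

**proof** Suppose that $I\subseteq n$ and $\#(I)\ge l_0$. For each $I'\in[I]^{l_0}$, at least half the members of $J$ have a neighbour in $I'$. Averaging over $I'$, we find a member of $J$ joined to at least $\#(I)/(2l_0)$ members of $I$.

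Starting with $I=n$, select such a vertex, remove its neighbours from $I$, and repeat as long as $\#(I)\ge l_0$. The process ends within $l$ steps, because $n(1-1/(2l_0))^l<1$.

**3C Proposition** For each $k\in\mathbb N$ let $\mathcal G_k$ be a class of graphs which contains arbitrarily large $\delta$-expanders for every $\delta\in(0,1)$. Then there are $(n_k,W'_k)\in\mathcal G_k$, with $n_k\to\infty$, such that the following holds in a generic extension.

Give $X=\prod_kn_k$ the product of the uniform probabilities. Suppose that $k_i\to\infty$, that $I_i$ is a coclique in $(n_{k_i},W'_{k_i})$, and that $E_i=\{x\in X:x(k_i)\in I_i\}$. Then $\lim_{i\to\mathcal F}E_i$ is negligible for every non-principal ultrafilter $\mathcal F$.

**proof (a)** In this part of the proof all paragraph numbers refer to [SF93]. The partially ordered set $\mathbb P$ there is built from a sequence $\langle n_k\rangle$ alone. Each of the growth conditions in 1E(a) holds for all sufficiently large $n_k$ once the earlier terms are fixed. Relations $W_k\subseteq n_k\times n_k$ and integers $l_k$ are introduced only in 1Q(b). The case $r=2$ of Theorem 1S shows that $\mathbb P$ forces

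($*$) if $D\subseteq X$ and $\mu^*D=1$, there are $x,y\in D$ such that $(x(k),y(k))\in W_k$ for all $k$, and $x(k)\ne y(k)$ for all but finitely many $k$.

This case is deduced from the case $r=1$ of Main Lemma 1R. These arguments use just three facts about $W_k$ and $l_k$.

(A) $W_k$ includes the diagonal. This is used in part (d) of the proof of 1R.

(B) $(k+1)\ln(2l_k)\le2^{-k}\ln\lceil2^{-k-1}n_k\rceil$. This is used in part (h).

(C) For each family $\mathcal T_0$ of the kind considered in Lemma 1C and each $H:\mathcal T_0\to n_k$, either $H$ is constant on some $\mathcal T\preccurlyeq_k\mathcal T_0$, or the set
$$J=\{z<n_k:\text{there is no }\mathcal T\preccurlyeq_k\mathcal T_0\text{ with }H[\mathcal T]\times\{z\}\subseteq W_k\}$$
satisfies $\#(J)\cdot(\prod_{i<k}2^{n_i})^{k+1}\le2^{-k}n_k$. This is what part (b) takes from Corollary 1D and condition 1E(a)(vi).

Here $\preccurlyeq_k$ is the relation of Lemma 1C with $l=l_k$. We need only the conclusion of that lemma: if $\mathcal T_0$ is covered by $2l_k$ sets, one of them includes some $\mathcal T\preccurlyeq_k\mathcal T_0$.

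**(b)** Given $n_i$ for $i<k$, take $\delta>0$ with
$$\delta\le\frac{2^{-k-2}}{k+1},\qquad2\delta\Bigl(\prod_{i<k}2^{n_i}\Bigr)^{k+1}\le2^{-k}.$$
Choose a $\delta$-expander $(n_k,W'_k)\in\mathcal G_k$. Let $l_k$ be the number $l$ of 3B, and let $W_k$ be the union of $W'_k$ with the diagonal, so that (A) holds. If $n_k$ is large enough, the growth conditions are satisfied and $\ln(2l_k)\le2\delta\ln n_k$, which for large $n_k$ gives (B).

For (C), we are done if $\#(J)\le2\delta n_k$. Otherwise take $J'\subseteq J$ from 3B, and let $I$ be the set of vertices with no neighbour in $J'$. The sets
$$\{\mathbf t:(H(\mathbf t),z)\in W_k\}\quad(z\in J'),\qquad\{\mathbf t:H(\mathbf t)=i\}\quad(i\in I)$$
cover $\mathcal T_0$, and there are at most $2l_k$ of them. So one includes a $\mathcal T\preccurlyeq_k\mathcal T_0$. As $J'\subseteq J$, it must be of the second kind, and $H$ is constant on $\mathcal T$.

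Thus $\mathbb P$ forces ($*$) for these $W_k$.

**(c)** In the extension, let $G=\lim_{i\to\mathcal F}E_i$. Membership of $G$ is unaffected by changing finitely many coordinates, so $\mu^*G$ is $0$ or $1$. If it were $1$, then ($*$) would give $x,y\in G$ with $(x(k),y(k))\in W'_k$ for all large $k$. But $x$ and $y$ lie together in infinitely many $E_i$, and the $I_i$ are cocliques. So $\mu^*G=0$.

**3D Lemma** Let $k\ge2$ and $0<\delta<1$. For every sufficiently large $m$ there is a $\delta$-expander $(n,W)$ with a family of $2^{km}$ cocliques, each of size $2^{-m}n$, any $k$ of which are independent for the uniform probability on $n$.

**proof (a)** Let $U$ be a field with $2^{km}$ elements, and let $P$ be the set of polynomials over $U$ of degree less than $k$. Put $R=\#(P)=2^{k^2m}$. Choose linearly independent additive functionals $\phi_0,\dots,\phi_{m-1}:U\to\mathbb Z_2$.

The set $V=\{\phi_0\circ p:p\in P\}$ is a $\mathbb Z_2$-linear space of functions on $U$. It has at most $R$ members and contains the constant function $\mathbf1$. It contains every $\phi_a\circ p$, since each $\phi_a$ has the form $u\mapsto\phi_0(cu)$.

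Fix an integer $d\ge2/\delta$. Choose $z_i\in V^m$, for $i<R^d$, independently and uniformly. The vertices will be the $n=R^{d+1}$ pairs $(i,p)$ with $i<R^d$ and $p\in P$. Let $V_{ip}$ be the linear span of the $m$ functions
$$z_i(a)+\phi_a\circ p\qquad(a<m).$$
For a fixed vertex, these functions are independent and uniformly distributed in $V$.

For $u\in U$ let $I_u$ be the set of vertices $(i,p)$ such that every member of $V_{ip}$ vanishes at $u$. Join two vertices when no $I_u$ contains both, so that each $I_u$ is a coclique.

The values of a uniformly chosen $p\in P$ at any $k$ distinct points are independent and uniform in $U$, as in [Jo74]. Consequently, whatever the $z_i$ are, the sets $I_u$ have the required size and independence. It remains to show that the graph is a $\delta$-expander for some choice of the $z_i$.

**(b)** Call $T\subseteq V$ small if $\#(T)\le2^{-m/2}\#(V)$. For a small $T$ and a fixed $i$, the probability that $V_{ip}\subseteq T$ for some $p$ is at most $R2^{-m^2/2}$. The probability that this happens for at least $R$ values of $i$ is at most
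$$(R^{d+1}2^{-m^2/2})^R\le4^{-R}$$
when $m$ is large. There are at most $2^R$ sets $T$. So with probability tending to $1$ as $m\to\infty$,

(α) for every small $T$, there are fewer than $R$ values of $i$ for which some $V_{ip}$ is included in $T$.

**(c)** Suppose that $T$ is not small. The $2^m-1$ non-trivial sums of the generators of $V_{ip}$ are pairwise independent and uniform in $V$. By Chebyshev's inequality, for large $m$,
$$\Pr(V_{ip}\cap T=\emptyset)\le2^{m/2}/(2^m-1)\le\delta/2.$$
The variables $\#\{p:V_{ip}\cap T=\emptyset\}/R$, for $i<R^d$, are independent. By Hoeffding's inequality their average is at least $\delta$ with probability at most $\exp(-R^d\delta^2/2)$. Since $d\ge2$, we can again sum over $T$. With probability tending to $1$,

(β) for every $T$ which is not small, fewer than $\delta n$ vertices have $V_{ip}\cap T=\emptyset$.

**(d)** Fix an outcome satisfying (α) and (β). Let $I,J$ be sets of vertices with $\#(I)\ge n^\delta\ge R^2$ and $\#(J)\ge\delta n$. At least $R$ values of $i$ occur in $I$, so $T=\bigcup_{(i,p)\in I}V_{ip}$ is not small. Nor is $T+\mathbf1$.

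By (β) there are $(i,p)\in I$, $(j,q)\in J$ and $v\in V_{ip}$ with $v+\mathbf1\in V_{jq}$. The functions $v$ and $v+\mathbf1$ have no common zero, so these two vertices are joined.

**3E Theorem** If ZFC is consistent, so is ZFC together with the existence of a sequence $\langle E_n\rangle_{n\in\mathbb N}$ of Lebesgue measurable subsets of $[0,1]$ such that

(i) for every $t$, some tail of the sequence is $t$-wise independent;

(ii) $\mu E_n\to0$, and $\sum_n(\mu E_n)^j=\infty$ for every $j$;

(iii) $\lim_{n\to\mathcal F}E_n$ is negligible for every non-principal ultrafilter $\mathcal F$.

Consequently, for each $t\ge2$, ZFC does not decide whether every $t$-wise independent sequence satisfying (ii) has a non-negligible limit along some non-principal ultrafilter.

**proof** In 3C let $\mathcal G_k$ consist of the graphs provided by 3D with parameter $k+2$. At level $k$ we obtain $2^{(k+2)m_k}$ sets $\{x:x(k)\in I_u\}$, each of measure $2^{-m_k}$. By taking the graphs large in part (b) of the proof of 3C we may arrange that $m_k\to\infty$. Enumerate these sets level by level.

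Different levels are independent, and the sets at level $k$ are $(k+2)$-wise independent, which gives (i). Every level $k\ge j$ contributes at least $1$ to the sum in (ii). Assertion (iii) is the conclusion of 3C. Finally, pull the sets back by an inverse-measure-preserving map from $[0,1]$ to $X$.

For the last statement, a tail of this sequence gives one direction. For the other, assume the continuum hypothesis, and let $\langle E_n\rangle$ be pairwise independent and satisfy (ii). For each $k$ the sets $([0,1]\setminus E_n)^k\times E_n^k$ are pairwise independent and the sum of their measures diverges. By Chebyshev's inequality their union has measure $1$. So $\{\chi E_n:n\in\mathbb N\}$ is unstable, and has a non-measurable cluster point by Talagrand's theorem quoted in the introduction.

**3F Lemma** Let $k\ge2$ and $0<\delta<1$. For every sufficiently large integer $t$ there is a $\delta$-expander on $n=2^{t^2}$ vertices with the following property. For $2\le r\le k$ there is a family $\mathcal I_r$ of at most $t^{5r^2}$ cocliques such that, for all but a proportion at most $e^{-t/3}$ of the pairs $(\mathbf i,\mathbf j)\in n^r\times n^r$, some member of $\mathcal I_r$ contains every term of $\mathbf j$ and no term of $\mathbf i$.

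**proof (a)** Put $q=t^4$ and $d=t^5$. Choose functions $w_i:d\to q$, for $i<n$, independently and uniformly, and regard them as subsets of $d\times q$. Join $i$ and $j$ if $w_i\cap w_j=\emptyset$. Set
$$\theta=(1-1/q)^d\ge e^{-2t},\qquad\epsilon=\delta/5.$$

Two of the functions agree in at least $t^3$ places with probability at most $t^{t^3}/(t^3)!\le2^{-t^3}$. So with probability tending to $1$ as $t\to\infty$, no two do so.

A random function is disjoint from a given one with probability $\theta$. It is disjoint from two given functions which agree in $a\le t^3$ places with probability
$$(1-1/q)^a(1-2/q)^{d-a}\le\theta^2(1-1/q)^{-t^3}=(1+o(1))\theta^2.$$
Since $\theta^4n/\ln n\to\infty$, Hoeffding's inequality shows that, with probability tending to $1$, every vertex has at least $(1-\epsilon)\theta n$ neighbours and any two distinct vertices have at most $(1+\epsilon)\theta^2n$ common neighbours.

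Suppose that these bounds hold and that $\#(I)\ge n^\delta$. Let $Z$ be the number of neighbours in $I$ of a uniformly chosen vertex. For large $t$,
$$\mathbb E\bigl(Z-\theta\#(I)\bigr)^2\le\#(I)+3\epsilon\theta^2\#(I)^2\le4\epsilon\theta^2\#(I)^2.$$
So $\Pr(Z=0)\le4\epsilon<\delta$, and the graph is a $\delta$-expander.

**(b)** For a function $\pi:[r]^2\to d\times q$ set
$$I_\pi=\{i<n:\text{there is an }a<r\text{ such that }\pi\{a,a'\}\in w_i\text{ for all }a'\in r\setminus\{a\}\}.$$
If $i,j\in I_\pi$, then $w_i\cap w_j$ contains a value of $\pi$, so $I_\pi$ is a coclique. Let $\mathcal I_r$ be the family of these sets. It has at most $t^{9r(r-1)/2}\le t^{5r^2}$ members.

Call $(\mathbf i,\mathbf j)$ good if, for all distinct $a,a'<r$, the set
$$\bigl(w_{\mathbf j(a)}\cap w_{\mathbf j(a')}\bigr)\setminus\bigcup_{c<r}w_{\mathbf i(c)}$$
is non-empty. Choosing $\pi\{a,a'\}$ in this set, we get an $I_\pi$ which contains every term of $\mathbf j$ and no term of $\mathbf i$.

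If the $2r$ indices are distinct, each of the $d$ coordinates contributes a point to the displayed set with probability $q^{-1}(1-1/q)^r\ge1/(2q)$, independently of the others. The expected proportion of pairs which are not good is therefore at most $r^2e^{-t/2}+4r^2/n$. By Markov's inequality, with probability tending to $1$ this proportion is at most $e^{-t/3}$ for all $r$ with $2\le r\le k$.

**3G Theorem** If ZFC is consistent, so is ZFC together with the existence of a countable set $A$ of characteristic functions on $[0,1]$ such that every member of the closure of $A$ is Lebesgue measurable, while
$$\gamma_r(A;[0,1],0,1)\ge\frac1{5r^2}\quad\text{for every }r\ge2.$$

**proof** In 3C let $\mathcal G_k$ consist of the graphs provided by 3F with parameter $k+2$. Then $n_k=2^{t_k^2}$, where $t_k\to\infty$. Let $A$ consist of the characteristic functions of the sets $\{x:x(k)\in I\}$, where $k\in\mathbb N$ and $I$ belongs to one of the families $\mathcal I_r$ at level $k$. Each level contributes finitely many functions, so by 3C every member of $\overline A\setminus A$ is zero almost everywhere.

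Fix $r\ge2$. Each level $k\ge r$ provides a set $B\subseteq A$ with $\#(B)\le t_k^{5r^2}$ and $\sigma_r(B)\le\exp(-t_k/3)$. This gives the bound on $\gamma_r$. Transfer the example to $[0,1]$ as in 3E.

**3H Problem** Theorems 2B and 3G leave open the range of exponents between $k^{-2}$ and $k^{-1}$. Can the hypothesis of 2B be weakened in ZFC to $\limsup_kk^2\gamma_k=\infty$? In the other direction, is there consistently an example as in 3G with $\inf_{k\ge2}k\gamma_k>0$?

## References

[Ba87] T. Bartoszyński, 'Combinatorial aspects of measure and category', Fund. Math. 127 (1987) 225–239.

[Ba92] T. Bartoszyński, 'On the structure of measurable filters on a countable set', Real Anal. Exchange 17 (1991/92) 681–701; arXiv:math/9905124.

[CGMRS24] M. A. Cardona, V. Gavalová, D. A. Mejía, M. Repický & J. Šupina, 'Slalom numbers', arXiv:2406.19901.

[Fr75] D. H. Fremlin, 'Pointwise compact sets of measurable functions', Manuscripta Math. 15 (1975) 219–242.

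[Fr03] D. H. Fremlin, *Measure Theory, Vol. 4: Topological Measure Spaces.* Torres Fremlin, 2003.

[GS93] M. Goldstern & S. Shelah, 'Many simple cardinal invariants', Arch. Math. Logic 32 (1993) 203–221.

[Ho63] W. Hoeffding, 'Probability inequalities for sums of bounded random variables', J. Amer. Statist. Assoc. 58 (1963) 13–30.

[Jo74] A. Joffe, 'On a set of almost deterministic $k$-independent random variables', Ann. Probability 2 (1974) 161–162.

[SF93] S. Shelah & D. H. Fremlin, 'Pointwise compact and stable sets of measurable functions', J. Symbolic Logic 58 (1993) 435–455; arXiv:math/9209218.

[Si38] W. Sierpiński, 'Fonctions additives non complètement additives et fonctions non mesurables', Fund. Math. 30 (1938) 96–99.

[Sp88] M. Sipser, 'Expanders, randomness, or time versus space', J. Comput. System Sci. 36 (1988) 379–383.

[Ta84] M. Talagrand, *Pettis integral and measure theory.* Mem. Amer. Math. Soc. 307 (1984).
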